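\documentclass[11pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmBM}{Theorem BM}
\newtheorem*{thmBu}{Theorem Bu}
\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
\newcommand{\C}{\mathbf C}
\newcommand{\e}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\newcommand{\mueff}{\mu_{\rm eff}}
\newcommand{\bx}{\mathbf x}
\newcommand{\br}{\mathbf r}
\DeclareMathOperator{\ord}{ord}

\title{Sharper effective irrationality measures for real and $p$-adic roots of rational numbers, with an application to Thue--Mahler equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $a>b\ge1$ and $n\ge3$ be integers, and write $a-b=a^{1-\eta}$ and $\lambda=(\log 2n)/(\eta\log a)$. We prove that $(2+4\lambda^{1/3}+54\lambda)/\eta$ is an effective irrationality measure for $\sqrt[n]{a/b}$. This replaces Bugeaud's measure $35.1\max\{\lambda,10\}^2/\eta$ by a smaller one which is linear in $\log n$. It also shows that the limit $2/\eta$ of Bombieri and Mueller is approached as soon as $a^\eta$ exceeds a large fixed power of $n$. We give a $p$-adic analogue and an application to binomial Thue--Mahler equations. The proofs combine interpolation determinants with an asymptotically sharp zero estimate.
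\end{abstract}

\section{Introduction}

We call $\mu$ an effective irrationality measure for an irrational real number $\xi$ if, given $\eps>0$, one can compute $C>0$ such that
\[
\Bigl|\xi-\frac xy\Bigr|>\frac{C}{y^{\mu+\eps}}
\]
for all integers $x$ and $y\ge1$. We write $\mueff(\xi)$ for the infimum of these $\mu$. If $\xi$ is algebraic of degree $d\ge3$, then Liouville's inequality gives $\mueff(\xi)\le d$, and Feldman \cite{Fe} proved that $\mueff(\xi)<d$. An effective form of Roth's theorem would give $\mueff(\xi)=2$.

Much more than Feldman's bound is known for the roots $\sqrt[n]{a/b}$, which we tacitly assume to be irrational. Bombieri and Mueller \cite{BM} obtained the following result from the Thue--Siegel principle.

\begin{thmBM}
Suppose that $a\ge 1$, $b\ge2$ and that $\sqrt[n]{a/b}$ has degree $n\ge3$. If $|a-b|=b^{1-\eta}$ with $\eta>2/n$, then
\begin{equation}\label{BM}
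\mueff\Bigl(\sqrt[n]{\frac ab}\Bigr)\le\frac2\eta+6\Bigl(\frac{n^5\log n}{\log b}\Bigr)^{1/3}.
\end{equation}
\end{thmBM}

The main term is small, but \eqref{BM} says nothing unless $b>n^{216n^2}$. Using the lower bounds of \cite{LMN} for linear forms in two logarithms, Bugeaud \cite{Bu} found an estimate free from this restriction.

\begin{thmBu}
Suppose that $n\ge3$ and $16<b<a<6b/5$, and define $\eta$ and $\lambda$ by
\begin{equation}\label{etalambda}
a-b=a^{1-\eta},\qquad \lambda=\frac{\log 2n}{\eta\log a}.
\end{equation}
Then
\begin{equation}\label{Bu}
\mueff\Bigl(\sqrt[n]{\frac ab}\Bigr)\le\frac{35.1}{\eta}\max\{\lambda,10\}^2 .
\end{equation}
\end{thmBu}

The constants in \eqref{Bu} can be lowered by means of Laurent's estimates \cite{La}, but the dependence on $\log n$ stays quadratic; see \cite{Lo} for a recent refinement of that method. From Gouillon's estimates \cite{Go}, Bugeaud \cite[(5.3)]{Bu} also derived the measure
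\begin{equation}\label{Go}
\frac{21180}{\eta}\max\Bigl\{\frac{\log(2n/\log a)}{\eta\log a}+1,\,372\Bigr\},
\end{equation}
which is linear in $\log n$. Roots of high order have also been treated by the equivariant Thue--Siegel method \cite{Bo93,CvdP} and by arithmetic holonomy bounds \cite{CDT}. The unconditional measures obtained in these ways grow faster with $n$.

Our purpose is to prove a single estimate which has the main term of \eqref{BM}, is linear in $\log n$ with a small constant, and holds for all $a>b\ge1$. The results are stated in Sections 2 to 4 and proved in Sections 5 to 8.

We do not quote any lower bound for linear forms in logarithms. Given a good approximation $\beta$ to $\sqrt[n]{a/b}$, we form interpolation determinants at the points $((a/b)^j,\beta^j)$, with derivatives both along and across the curves $Y^n=cX$. For large $\lambda$ we add a polynomial variable, as in Baker's method. The main point is Lemma \ref{zero}\,(b), a zero estimate for this three-variable construction which loses no constant factor against the count of unknowns and conditions.

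The tools have the following origins. Interpolation determinants are due to Laurent, and Corvaja \cite{Co} used them in the Thue--Siegel--Roth method. The extra variable and the polynomials attached to it come from the work of Feldman and Baker; see \cite[Chapter 3]{Ba75}. Lemma \ref{zero}\,(a) is a form of Dyson's lemma \cite{Bo82}, and the use of positivity to prove such lemmas goes back to \cite{EV,Na}. Weighted derivatives at the multiples of a point, controlled by an inequality on curves and a blow-up, also appear in the recent ineffective results \cite{OAI,LJZ} on $\pi$ and on logarithms.

One would like to have $\mueff(\sqrt[n]{a/b})\le C/\eta$ with an absolute constant $C$. We have not been able to prove this. For fixed $a$ and $b$ and large $n$, we improve the constant in \eqref{Go}, not its order of growth.

\section{Effective irrationality measures for real roots}

Our main result is the following.

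\begin{theorem}\label{real}
Let $a,b,n$ be integers with $a>b\ge1$ and $n\ge3$, and define $\eta$ and $\lambda$ by \eqref{etalambda}. Then
\begin{equation}\label{main}
\mueff\Bigl(\sqrt[n]{\frac ab}\Bigr)\le\frac{2+4\lambda^{1/3}+54\lambda}{\eta}
\end{equation}
and
\begin{equation}\label{quad}
\mueff\Bigl(\sqrt[n]{\frac ab}\Bigr)\le\frac{5.7\,(1+\lambda)^2}{\eta}.
\end{equation}
\end{theorem}

The bound \eqref{main} is always less than one sixth of \eqref{Bu}. The quotient of \eqref{Bu} by \eqref{main} tends to $1755$ as $\lambda\to0$ and to infinity as $\lambda\to\infty$. The coefficient $21180$ of \eqref{Go} becomes $54$. We record \eqref{quad} because it is better than \eqref{main} for $0.06\le\lambda\le7$; bounds of this quadratic shape can also be extracted from \cite{La}.

\begin{corollary}\label{cor}
Let $0<\eps\le1$. If $a^\eta\ge(2n)^{216/\eps^3}$, then
\[
\mueff\Bigl(\sqrt[n]{\frac ab}\Bigr)<\frac{2+\eps}{\eta}.
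\]
\end{corollary}

For comparison, the error term in \eqref{BM} is at most $\eps$ only when $b\ge n^{216n^5/\eps^3}$. The classical hypergeometric method \cite{Ba64,Vo} requires $\eta>1/2$ and leads, as $\lambda\to0$, to the measure $2\eta/(2\eta-1)$. This exceeds $2/\eta$ unless $\eta=1$. However, that method and its multidimensional version \cite{Be} remain better than Theorem \ref{real} in some ranges, notably when $\eta$ is close to $1$ and $\lambda$ is small.

When $a/b$ is not close to $1$, the next statement is preferable.

\begin{theorem}\label{general}
For all integers $a>b\ge1$ and $n\ge3$, we have
\[
\mueff\Bigl(\sqrt[n]{\frac ab}\Bigr)\le78\,(\log a)(\log 2n).
\]
\end{theorem}

\section{Effective irrationality measures for $p$-adic roots}

Let $p$ be a prime, with $|p|_p=1/p$. For an irrational $\xi$ in $\Q_p$, we define $\mueff(\xi)$ as before, by means of the inequality
\[
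\Bigl|\xi-\frac xy\Bigr|_p>C\max\{|x|,|y|\}^{-\mu-\eps}.
\]
If $p$ divides $a-b$ but not $abn$, then $\sqrt[n]{a/b}$ stands for the unique root of $bX^n-a$ in $1+p\Z_p$.

\begin{theorem}\label{padic}
Let $a>b\ge1$ and $n\ge3$ be integers, and let $p$ be a prime dividing $a-b$ but not $abn$. Define $\eta$, $\lambda$ and $\vartheta$ by
\[
|a-b|_p^{-1}=a^\eta,\qquad\lambda=\frac{\log2n}{\eta\log a},\qquad\vartheta=\Bigl(1-\frac1{2\eta\log a}\Bigr)^{-3}.
\]
Then
\[
\mueff\Bigl(\sqrt[n]{\frac ab}\Bigr)\le\frac1\eta\min\bigl\{2+4\lambda^{1/3}+54\vartheta\lambda,\ 5.7\,(1+\lambda)^2\bigr\}.
\]
If $\lambda\le6$, then $\vartheta$ may be replaced by $1$.
\end{theorem}

Theorem 3.1 of \cite{Bu} gives $53.8\max\{\lambda,4\}^2/\eta$ under the assumption $a^\eta\ge4$. Under that assumption we have $54\vartheta<207$. For general $p$-adic estimates in two logarithms with a linear dependence on $\log n$, see \cite{Ch}.

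\begin{corollary}\label{corp}
Let $c,k,n$ be positive integers with $c<p^k$, $n\ge3$ and $p\nmid n$. If $p^k>(2n)^{1/4}$, then $\mueff(\sqrt[n]{1+cp^k})\le285$. If $0<\eps\le1$ and $p^k\ge(2n)^{216/\eps^3}$, then $\mueff(\sqrt[n]{1+cp^k})<4+2\eps$.
\end{corollary}

The first assertion appears in \cite{Bu} with $1722$ in place of $285$.

\section{Binomial Thue--Mahler equations}

Our determinants can be estimated at several places at once, an idea used for finite places in \cite{Bu02}. This gives an exponent in which the number of primes does not occur as a factor.

\begin{theorem}\label{TM}
Let $a>b\ge1$, $n\ge3$ and $s\ge1$ be integers. Let $p_1,\dots,p_s$ be distinct primes not dividing $ab$, with $\gcd(n,p_j(p_j-1))=1$ for every $j$. Suppose that $\eta$ satisfies
\[
\min\Bigl\{\frac{a+b}{a-b},\,|a-b|_{p_1}^{-1},\dots,|a-b|_{p_s}^{-1}\Bigr\}\ge(a+b)^\eta\ge4,
\]
and put
\[
\lambda=\frac{\log 2n}{\eta\log(a+b)},\qquad\mu=\frac{\pi^2}{6\eta}\,(2+4\lambda^{1/3}+207\lambda).
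\]
There is an effectively computable $C$, depending only on these data, such that
\[
\max\{|x|,|y|\}^{\,n-\mu}\le C\,|d|
\]
whenever $bx^n-ay^n=d\,p_1^{z_1}\cdots p_s^{z_s}$ in integers with $\gcd(x,y)=1$, $d\ne0$ and $z_1,\dots,z_s\ge0$.
\end{theorem}

This complements Theorem 4.1 of \cite{Bu}, which finds all the solutions when $|d|\le b$ and $n\gg(s/\eta)\log^2(s/\eta)$.

\section{Proof of Theorems \ref{real} and \ref{general}}

All our results follow from Theorem \ref{tool} below, which is proved in Section 8. From now on, we fix integers $a>b\ge1$ and $n\ge3$, and put $\alpha=a/b$. For $\beta=x/y$ in lowest terms, we put $h(\beta)=\log\max\{|x|,|y|\}$.

Let $V$ be a finite non-empty set of places of $\Q$. Let $E_v>1$, for $v\in V$, and $A$ be real numbers, and put $E=\prod_{v\in V}E_v$. We call these data \emph{admissible} if the following conditions hold.
\begin{itemize}
\item We have $A\ge\log a$ and $A\ge\log E$.
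\item Every prime $p$ in $V$ satisfies $p\nmid abn$ and $E_p\le|a-b|_p^{-1}$.
\item If $\infty\in V$, then there is a real $r>0$ such that
\[
E_\infty\le\frac{a^{1/r}+b^{1/r}}{a^{1/r}-b^{1/r}},\qquad A\ge r\log(a^{1/r}+b^{1/r}).
\]
\end{itemize}
Let $\xi_\infty$ be the positive $n$-th root of $\alpha$, and $\xi_p$ the root defined in Section 3. We call $\mu$ an \emph{exponent} for the data if, for every $\eps>0$, the rational solutions $\beta$ of the system
\begin{equation}\label{system}
\log|\xi_v-\beta|_v\le-(\mu+\eps)\,\frac{\log E_v}{\log E}\,h(\beta)\qquad(v\in V)
\end{equation}
have effectively bounded height. When $V=\{v\}$, an exponent is an effective irrationality measure for $\xi_v$.

\begin{theorem}\label{tool}
For admissible data, put
\[
\eta_0=\frac{\log E}{A},\qquad\lambda_0=\frac{\log 2n}{\log E},\qquad B=\log E-\frac12 .
\]
The following numbers are exponents:
\begin{itemize}
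\item[\rm(i)] $5.7\,(1+\lambda_0)^2/\eta_0$;
\item[\rm(ii)] $(2+4\lambda_0^{1/3}+54\lambda_0)/\eta_0$, if $\lambda_0\le6$;
\item[\rm(iii)] $\displaystyle 54\Bigl(\frac{\log E}{B}\Bigr)^3\frac{\lambda_0}{\eta_0}=\frac{54A(\log E)(\log 2n)}{B^3}$, if $0<6B<\log 2n$.
\end{itemize}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{general}]
Take $V=\{\infty\}$, $r=8\log\alpha$, $E=16$ and $A=6.07\log a$. These data are admissible, since $16<\coth(1/16)$ and
\[
r\log(a^{1/r}+b^{1/r})=\log a+8(\log\alpha)\log(1+\e^{-1/8})\le A .
\]
The number in (iii) is less than $78(\log a)(\log 2n)$, so we are done if $\log 2n>6B$. Otherwise $1/5<\lambda_0<5$. Then $5.7(1+\lambda_0)^2<42\lambda_0$, and the number in (i) is smaller than the one in (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{real} and of Corollary \ref{cor}]
Put $u=\eta\log a=\log(a/(a-b))$. We first take $V=\{\infty\}$ and $r=2$, with
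\[
A=A_2:=2\log(\sqrt a+\sqrt b),\qquad\log E=A_2-\log(a-b).
\]
These data are admissible, and $A_2\ge\log a$ gives $\eta_0\ge\eta$ and $\lambda_0\le\lambda$. Thus (i) yields \eqref{quad}, and (ii) yields \eqref{main} unless
\begin{equation}\label{largen}
\log 2n>6\,(A_2-\log(a-b)).
\end{equation}
If $a\ge2b$, then $u\le\log2$ and $54\lambda/\eta=54(\log a)(\log 2n)/u^2$ exceeds the bound of Theorem \ref{general}. We may therefore assume \eqref{largen} and $a<2b$.

Now take $r=3$, with
\[
A=3\log(a^{1/3}+b^{1/3})=\log a+g,\qquad\log E=u+g-\log\tfrac43 .
\]
Here $1.73<\log8-\frac12\log\alpha\le g\le\log8$. The data are admissible because $x^2+xy+y^2\ge\frac34(x+y)^2$ for $x=a^{1/3}$ and $y=b^{1/3}$. Put $c=\frac12+\log\frac43=0.7876\ldots$, so that $B=u+g-c>0$. The inequality between power means gives $A\le A_2+\log2<A_2+c$. Hence $6B<\log 2n$, by \eqref{largen}, and (iii) applies.

Since $A/\log a\le(u+g)/u$, the number in (iii) is at most $54\lambda/\eta$ provided that $u(u+g)\log E\le B^3$. We have
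\[
u(u+g)\log E-B^3=\bigl(2c+\tfrac12-g\bigr)B^2-\bigl((c+\tfrac12)(g-c)-\tfrac c2\bigr)B-\tfrac c2(g-c).
\]
As $2c+\frac12<\log8$ and $u>\log2$, we get
\[
2c+\tfrac12-g\le\tfrac12\log\alpha=-\tfrac12\log(1-\e^{-u})\le\e^{-u}\log2 .
\]
Furthermore, $B\,\e^{-u}\log2\le(u+1.3)\,\e^{-u}\log2<0.7$, whereas $(c+\frac12)(g-c)-\frac c2>0.8$. The difference is therefore negative, and \eqref{main} is proved.

In Corollary \ref{cor} we have $\lambda^{1/3}\le\eps/6$, so $4\lambda^{1/3}+54\lambda\le\frac23\eps+\frac14\eps^3<\eps$.
\end{proof}

\section{Proof of Theorems \ref{padic} and \ref{TM}}

If $E\ge2$ and $\lambda_0>6$, then $0<6B<\log2n$. By (ii) and (iii), the number
\begin{equation}\label{both}
\frac1{\eta_0}\Bigl(2+4\lambda_0^{1/3}+54\Bigl(1-\frac1{2\log E}\Bigr)^{-3}\lambda_0\Bigr)
\end{equation}
is thus an exponent for all admissible data with $E\ge2$.

\begin{proof}[Proof of Theorem \ref{padic} and of Corollary \ref{corp}]
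Apply (i), (ii) and \eqref{both} with $V=\{p\}$, $E=|a-b|_p^{-1}$ and $A=\log a$. In the corollary we have $b=1$ and $a=1+cp^k\le p^{2k}$, so $\eta\ge1/2$. Its two hypotheses give $\lambda<4$ and $\lambda^{1/3}\le\eps/6$, respectively.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TM}]
We may assume that $\beta=x/y$ has large height $h$. For $v$ in $\{\infty,p_1,\dots,p_s\}$, define $\mu_v\ge0$ by $\min\{1,|\xi_v-\beta|_v\}=\e^{-\mu_vh}$. The assumption on $n$ implies that $n$ is odd and that $\xi_v$ is the only root of $bX^n-a$ in $\Q_v$. Hence, with an effective implied constant,
\begin{equation}\label{dlow}
|d|\ge|bx^n-ay^n|\prod_{j=1}^s|bx^n-ay^n|_{p_j}\gg\exp\Bigl(\Bigl(n-\sum_v\mu_v\Bigr)h\Bigr).
\end{equation}
For $1\le k\le s+1$, let $V$ consist of $k$ places at which $\mu_v$ is largest. The data $E_v=(a+b)^\eta$ and $A=\log(a+b)$ are admissible, with $r=1$. Indeed, the product of $(a+b)/(a-b)$ and of all the $|a-b|_{p_j}^{-1}$ is at most $a+b$. We have $\eta_0=k\eta$, $\lambda_0\le\lambda$ and $E\ge4$. By \eqref{both}, the $k$-th largest of the $\mu_v$ is at most
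\[
\frac{2+4\lambda^{1/3}+207\lambda}{k^2\eta}+\eps
\]
once $h$ exceeds an effective bound. Since $\sum_{k\le s+1}k^{-2}<\pi^2/6$, a small enough $\eps$ gives $\sum_v\mu_v\le\mu$. We conclude by \eqref{dlow}.
\end{proof}

\section{Auxiliary lemmas}

Let $\beta$ be a non-zero rational number with $\beta^n\ne\pm\alpha$. In the coordinates $(Z,X,Y)$, put $\bx_j=(j,\alpha^j,\beta^j)$ for $j\ge0$.

Let $\omega$ be a positive integer. The \emph{$\omega$-order} of a power series in $z_0,z_1,z_2$ is the least value of $\tau+t+\omega m$ over the monomials $z_0^\tau z_1^tz_2^m$ occurring in it. This is a valuation. The $\omega$-order of a polynomial $P(Z,X,Y)$ at $\bx_j$ is that of
\[
P\bigl(j+z_0,\ \alpha^j\e^{z_1},\ \beta^j\e^{z_1/n+z_2}\bigr).
\]
The definition applies in particular to polynomials in $X$ and $Y$ alone.

The first lemma combines Liouville's inequality with Schwarz's lemma.

\begin{lemma}\label{LS}
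Consider admissible data and a positive integer $w$ such that
\begin{equation}\label{close}
|\beta/\xi_p-1|_p\le E_p^{-w}\ \text{ for primes }p\in V,\qquad|\log(\beta/\xi_\infty)|\le E_\infty^{-w}\ \text{ if }\infty\in V.
\end{equation}
Let $\Delta\in\Z[X,Y]$ have $w$-order at least $I$ at $\bx_0$. Suppose that the absolute values of its coefficients have sum at most $\e^H$, and that its exponents in $X$ and in $Y$ lie in intervals of lengths $D_1$ and $D_2$. If $\Delta(\alpha,\beta)\ne0$, then
\[
I\log E\le H+D_1A+D_2\,(h(\beta)+A+1).
\]
\end{lemma}

\begin{proof}
After dividing by a monomial, we may assume that $D_1$ and $D_2$ are the partial degrees of $\Delta$. Write $\beta=x/y$ in lowest terms and $h=h(\beta)$. Then $M=b^{D_1}y^{D_2}\Delta(\alpha,\beta)$ is a non-zero integer.

Let $p\in V$. Since $p\nmid n$, the series $\Delta(1+u_1,(1+u_1)^{1/n}(1+u_2))$ has coefficients in $\Z_p$. It contains only monomials $u_1^tu_2^m$ with $t+wm\ge I$. Taking $u_1=\alpha-1$ and $u_2=\beta/\xi_p-1$, we get $|M|_p\le E_p^{-I}$.

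If $\infty\notin V$, we use $\log|M|\le H+D_1A+D_2h$. If $\infty\in V$, put $D=D_1+D_2/n$ and
\[
z^*=\frac{a^{1/r}-b^{1/r}}{a^{1/r}+b^{1/r}},\qquad z_1(z)=r\log\frac{1+z}{1-z},\qquad z_2(z)=\Bigl(\frac z{z^*}\Bigr)^w\log\frac\beta{\xi_\infty}.
\]
The function
\[
f(z)=(1-z)^{rD}\,\Delta\bigl(\e^{z_1(z)},\e^{z_1(z)/n+z_2(z)}\bigr)
\]
is holomorphic in the disc $|z|<E_\infty z^*$, of radius at most $1$, and vanishes to order at least $I$ at $0$. In this disc $|z_2(z)|\le1$ and $|1\pm z|\le2$, so that $|f|\le2^{rD}\e^{H+D_2}$. Moreover, $f(z^*)=(1-z^*)^{rD}\Delta(\alpha,\beta)$ and $(2/(1-z^*))^r\le\e^A/b$. Schwarz's lemma gives
\[
\log|M|\le-I\log E_\infty+H+DA+D_2(h+1).
\]
In both cases we conclude from $|M|\prod_{p\in V}|M|_p\ge1$.
\end{proof}

We come to the zero estimate.

\begin{lemma}\label{zero}
Let $S,\omega,L_0,L_1,L_2$ be positive integers.

{\rm(a)} Let $T_0,\dots,T_{S-1}$ be integers with $0\le T_j\le\min\{nL_1,\omega L_2\}$. Suppose that a non-zero $P\in\C[X,Y]$, of partial degrees at most $L_1,L_2$, has $\omega$-order at least $T_j+L_2$ at $\bx_j$ for $0\le j<S$. Then
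\[
\sum_jT_j^2\le2\omega L_1L_2 .
\]

{\rm(b)} Let $T$ be a positive integer with
\begin{equation}\label{hyp}
T\le\min\Bigl\{L_0\Bigl(1-\frac{3L_0}{ST}\Bigr),\ nL_1\Bigl(1-\frac{3L_1}T\Bigr),\ \omega L_2\Bigr\}.
\end{equation}
Suppose that a non-zero $P\in\C[Z,X,Y]$, of partial degrees at most $L_0,L_1,L_2$, has $\omega$-order at least $T+L_2$ at $\bx_j$ for $0\le j<S$. Then
\[
ST^3\le6\omega L_0L_1L_2 .
\]
\end{lemma}

We use two facts about an irreducible projective variety of dimension $d$. First, a rational combination $\mathcal N$ of Cartier divisors which has non-negative degree on every curve satisfies $\mathcal N^d\ge0$ (Kleiman; see \cite[Theorem 1.4.9]{Laz}). Second, let $G$ be the exceptional divisor of the blow-up of an ideal which is supported at a smooth point and is locally generated by $d$ elements. Then $-G$ is ample on $G$, and $-(-G)^d$ is the colength of the ideal \cite[Section 4.3]{Fu}.

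\begin{proof}
We begin with (b). Write $P=FQ$, where $F\in\C[Z,X]$ is the greatest common divisor of the coefficients of $P$ as a polynomial in $Y$. Let $f_0,f_1$ be the partial degrees of $F$, and let $m_j$ be its multiplicity at $(j,\alpha^j)$. If $(Z-j)^k$ exactly divides $F$, then restricting $F/(Z-j)^k$ to $Z=j$ shows that $m_j\le k+f_1$. Hence $\sum_jm_j\le f_0+Sf_1$. Put
\[
T_j=\max\{T-m_j,0\},\quad y_0=1-\frac{3f_0}{ST},\quad y_1=1-\frac{3f_1}T,\quad L_0'=y_0L_0,\quad L_1'=y_1L_1 .
\]
By \eqref{hyp}, we have $3L_0<ST$ and $3L_1<T$, so $Q$ has partial degrees at most $L_0',L_1',L_2$. Again by \eqref{hyp}, we have $L_0'\ge T$ and $nL_1'\ge T$. If $T_j>0$, then $Q$ has $\omega$-order at least $T_j+L_2$ at $\bx_j$. Convexity and the arithmetic--geometric mean inequality give
\[
\sum_jT_j^3\ge ST^3\Bigl(\frac{1+y_0+y_1}3\Bigr)^3\ge ST^3y_0y_1 .
\]
It is therefore enough to prove that
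\begin{equation}\label{vol}
\sum_jT_j^3\le6\omega L_0'L_1'L_2 .
\end{equation}

Put $U=Y^n/X$. The values $U(\bx_j)=(\beta^n/\alpha)^j$ are distinct. In the local ring of $(\mathbf P^1)^3$ at $\bx_j$, consider the ideal
\[
\mathfrak a_j=\bigl((Z-j)^\omega,\ (X-\alpha^j)^\omega,\ U-U(\bx_j)\bigr).
\]
Its completion is $(z_0^\omega,z_1^\omega,z_2)$, so it has colength $\omega^2$.

Let $C$ be an irreducible curve in $(\mathbf P^1)^3$. For a branch $q$ of $C$ at $\bx_j$, let $\nu_q$ be the least order on $q$ of the three generators of $\mathfrak a_j$. Let $\nu_j$ be the sum of the $\nu_q$ over the branches at $\bx_j$. We claim that
\begin{equation}\label{curve}
L_0'\deg Z+L_1'\deg X+L_2\deg Y\ge\frac1\omega\sum_jT_j\nu_j ,
\end{equation}
where the degrees are those of rational functions on $C$, constants having degree $0$. We may assume that $C$ passes through some $\bx_j$. There are three cases.

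\emph{First case: $Z$ and $X$ are constant on $C$.} Then $C$ is a line through a single $\bx_j$, and $\nu_j=\deg Y=1$. Thus \eqref{curve} follows from $T_j\le\omega L_2$.

\emph{Second case: $U$ is constant on $C$.} Again $C$ contains a single $\bx_j$. If $Z$ is not constant, then $\nu_j\le\omega\deg Z$, and we use $T_j\le L_0'$. If $Z$ is constant, then $\deg X=n\deg Y>0$, and $X-\alpha^j$ and $Y-\beta^j$ have the same order on each branch at $\bx_j$. Hence $\nu_j\le\omega\deg Y$, and we use $T_j\le nL_1'$.

\emph{Third case: neither of the above holds.} The coefficients of $Q$ as a polynomial in $Y$ have only finitely many common zeros, while $C$ projects onto a curve in the $(Z,X)$-plane. So $Q$ does not vanish identically on the line parallel to the $Y$-axis through a general point $\mathbf y$ of $C$. In particular, $Q$ has multiplicity at most $L_2$ at $\mathbf y$.

The functions $Z,\log X,U$ are local coordinates at $\mathbf y$, and the derivations with respect to the first two are
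\[
\partial_0=\frac\partial{\partial Z},\qquad\partial_1=X\frac\partial{\partial X}+\frac Yn\frac\partial{\partial Y}.
\]
As $U$ is not constant on $C$, the curve is given near $\mathbf y$ by equations $Z=\varphi(U)$, $\log X=\psi(U)$. If all the $\partial_0^\tau\partial_1^tQ$ with $\tau+t\le L_2$ vanished on $C$, then $Q$ would lie in $(Z-\varphi(U),\log X-\psi(U))^{L_2+1}$, contrary to the bound on its multiplicity. So one of these derivatives, say $Q_1$, is not identically zero on $C$.

The polynomial $Q_1$ has partial degrees at most $L_0',L_1',L_2$, so the number of its poles on $C$ is at most the left side of \eqref{curve}. Its $\omega$-order at $\bx_j$ is at least $T_j$, so $\ord_qQ_1\ge T_j\nu_q/\omega$ on each branch $q$ at $\bx_j$. Comparing zeros and poles proves \eqref{curve}.

Now blow up the ideals $\mathfrak a_j$, and let $G_j$ be the exceptional divisors, which are disjoint. Let $\mathcal L$ be the pull-back of the class of multidegree $(L_0',L_1',L_2)$, and put $\mathcal N=\mathcal L-\sum_j(T_j/\omega)G_j$. This class has non-negative degree on the curves contained in some $G_j$. Every other irreducible curve is the strict transform of a curve $C$, and $G_j$ has degree $\nu_j$ on it. There $\mathcal N$ has non-negative degree by \eqref{curve}. Consequently,
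\[
0\le\mathcal N^3=6L_0'L_1'L_2-\sum_j(T_j/\omega)^3\omega^2,
\]
which is \eqref{vol}.

For (a), run the same argument on $(\mathbf P^1)^2$, without the variable $Z$, taking $Q=P$ and $L_1'=L_1$. No factor has to be removed, because $P(X_0,Y)$ vanishes identically for only finitely many $X_0$. The ideals now have colength $\omega$, and we obtain $0\le\mathcal N^2=2L_1L_2-\sum_jT_j^2/\omega$.
\end{proof}

The last two lemmas are elementary. For integers $0\le t\le R$, put
\[
\Pi_{t,R}(z)=\frac1{t!}\prod_{\nu\in J}(z-\nu),
\]
where $J$ is a set of $t$ consecutive integers in $[0,R-1]$ whose mean is within $1/2$ of $(R-1)/2$. In particular, $\Pi_{0,R}=1$. Let $d_t$ be the least common multiple of $1,\dots,t$. We recall that $\log d_t\le1.04\,t$; see \cite[Theorem 12]{RS}.

\begin{lemma}\label{binom}
Let $1\le t\le R$, and let $j$ be an integer in $[0,R-1]$. Then $\Pi_{t,R}(j+d_tz)$ lies in $\Z[z]$, and the absolute values of the coefficients of $\Pi_{t,R}(j+z)$ have sum at most $(\e(R+2)/(2t))^t$.
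\end{lemma}

\begin{proof}
The first assertion follows from the identities
\[
\binom{x+d_tz}{t}=\sum_{i=0}^t\binom x{t-i}\binom{d_tz}i,\qquad\binom{d_tz}i=\frac{d_tz}i\prod_{\nu=1}^{i-1}\Bigl(\frac{d_tz}\nu-1\Bigr)\quad(i\ge1).
\]
The mean of $|j-\nu|$ over $J$ is convex in $j$ and is at most $R/2$ for $j=0$ and $j=R-1$. Hence $\prod_{\nu\in J}(|j-\nu|+1)\le(R/2+1)^t$. Finally, $t!\ge(t/\e)^t$.
\end{proof}

\begin{lemma}\label{deg}
Consider a square matrix of size $N$ whose columns carry labels $(i,l)$, with $0\le i\le L_1$ and $0\le l\le L_2$, each label occurring equally often. Suppose that its rows carry labels $j\ge0$, with $j$ occurring $\kappa_jN$ times, and that each entry is a constant multiple of $X^{ij}Y^{lj}$. Put $\gamma=\sum_{j<k}(k-j)\kappa_j\kappa_k$. Then the exponents of $X$ and of $Y$ in the determinant lie in intervals of lengths $\gamma N(L_1+1)$ and $\gamma N(L_2+1)$.
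\end{lemma}

\begin{proof}
The sum of the labels $i$ over any $fN$ columns is at least
\[
\frac N{L_1+1}\int_0^{f(L_1+1)}\lfloor u\rfloor\,du\ge\frac N2\bigl(f^2(L_1+1)-f\bigr).
\]
By the symmetry $i\mapsto L_1-i$, this sum stays in a fixed interval of length $f(1-f)N(L_1+1)$. In a term of the determinant, the exponent of $X$ is obtained by adding, for each $k\ge1$, the labels $i$ of the columns matched with the rows having $j\ge k$. There are $f_kN$ such rows, where $f_k=\sum_{j\ge k}\kappa_j$, and $\sum_kf_k(1-f_k)=\gamma$. The same argument applies to $Y$.
\end{proof}

\section{Proof of Theorem \ref{tool}}

Let $\mu$ be the number which we wish to show is an exponent. The product formula, applied to $bx^n-ay^n$, shows that $n$ is an exponent. So we may assume that $\mu<n$.

Let $\beta$ be a solution of \eqref{system} of large height $h$, and put
\[
w=\Bigl\lfloor\frac{(\mu+\eps/2)\,h}{\log E}\Bigr\rfloor,\qquad T=w^2 .
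\]
Then $\beta\ne0$, $\beta^n\ne\pm\alpha$, and \eqref{close} holds. We shall prove that
\begin{equation}\label{goal}
\frac hw\ge\frac{\log E}\mu-o(1).
\end{equation}
Since $h/w$ tends to $(\log E)/(\mu+\eps/2)$, this bounds $h$.

Here and below, $o(\cdot)$ and $\sim$ refer to $h\to\infty$, with $a$, $b$, $n$, $\eps$ and the admissible data fixed. All the error terms come from rounding, from explicit terms of lower order, and from Riemann sums of explicit continuous functions on compact polytopes. They are effective and depend on $\beta$ only through $h$. The resulting bound for $h$ is therefore effective.

We write $x_+=\max\{x,0\}$, and $\theta=i+l/n$ for a column with labels $i$ and $l$.

\subsection*{The first determinant}

Put $\rho=\sqrt{1+\lambda_0}$. Let $\kappa_0,\dots,\kappa_{S-1}$ be fixed positive weights with sum $1$, and put
\[
\gamma=\sum_{j<k}(k-j)\kappa_j\kappa_k,\qquad\sigma=\sum_j\kappa_j^{3/2}.
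\]
We show that $\mu=\Phi/\eta_0$ is an exponent whenever $\rho\sigma<1$ and
\begin{equation}\label{Phi}
\Phi\ge\max\Bigl\{\frac92\Bigl(\frac\gamma{1-\rho\sigma}\Bigr)^2,\ 2\rho^2,\ \frac{5\rho^2}{4\sigma^2}\Bigr\}.
\end{equation}

\emph{Construction.} Put $\delta=\rho\eta_0/\sqrt{2\Phi}$. From $\eta_0\le1$, $n>\mu$ and \eqref{Phi}, we get
\begin{equation}\label{delta}
1/n<\delta\le1/2,\qquad\delta\le\sigma\sqrt{2/5}.
\end{equation}
Take
\[
\omega=\lfloor w/\rho^2\rfloor,\qquad T_j=\lfloor\sqrt{\kappa_j}\,T\rfloor,\qquad L_1=\lfloor\delta T\rfloor,
\]
and let $L_2$ be the largest integer with $2\omega L_1L_2<\sum_jT_j^2$. Then $L_2\sim T/(2\omega\delta)$, so $L_2\to\infty$ and $L_2=o(T)$. Since each $\kappa_j<1$, it follows from \eqref{delta} that $T_j\le\min\{nL_1,\omega L_2\}$ for large $h$.

Put $R=nL_1+L_2+1$ and consider the matrix with entries
\[
\Pi_{t,R}(ni+l)\binom lm X^{ij}Y^{lj}\in\Z[X,Y].
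\]
Its columns are indexed by $0\le i\le L_1$, $0\le l\le L_2$. Its rows are indexed by the triples $(j,t,m)$ of non-negative integers with $j<S$ and $t+\omega m<T_j+L_2$.

A linear relation between the columns at $(X,Y)=(\alpha,\beta)$ would give a non-zero polynomial of $\omega$-order at least $T_j+L_2$ at each $\bx_j$. Lemma \ref{zero}\,(a) excludes this. So there is a minor $\Delta(X,Y)$ of size $N=(L_1+1)(L_2+1)$ with $\Delta(\alpha,\beta)\ne0$.

We have $N\sim T^2/(2\omega)$, and the number of rows with a given $j$ is asymptotic to $\kappa_jT^2/(2\omega)$. Hence any set of $N$ row indices omits only $o(N)$ of them, and means over such a set can be computed by integration. On the triangle $x,y\ge0$, $x+y\le1$, the means of $x$ and of $x\log(1/x)$ are $1/3$ and $5/18$. Thus, up to $o(T)$, both $t$ and $\omega m$ have mean $\sigma T/3$, and $t\log(T/t)$ has mean
\[
\frac T3\sum_j\kappa_j^{3/2}\Bigl(\frac56+\log\kappa_j^{-1/2}\Bigr)\le\frac{\sigma T}3\Bigl(\frac56+\log\frac1\sigma\Bigr),
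\]
by the concavity of the logarithm.

\emph{Coefficients.} We use Lemma \ref{binom}, together with $\binom lm\le2^{L_2}$ and $\log N!=o(NT)$. In the notation of Lemma \ref{LS}, and by \eqref{delta}, we obtain
\[
\frac H{NT}\le\frac\sigma3\log\frac{\e^{11/6}n\delta}{2\sigma}+o(1)\le\frac\sigma3\log2n+o(1).
\]

\emph{Order of vanishing.} Substitute $X=\e^{z_1}$ and $Y=\e^{z_1/n+z_2}$. Each row is a rational combination of the vectors
\[
\br_{j,t,m}=\bigl(\theta^tl^m\e^{j(\theta z_1+lz_2)}\bigr)_{i,l},
\]
where $(j,t,m)$ runs through the row indices. By multilinearity, it suffices to bound the $w$-order of a determinant formed from $N$ distinct such vectors.

The vector $z_1^tz_2^m\br_{j,t,m}$ is a series, with rational coefficients, in the vectors $z_1^\nu z_2^q(\theta^\nu l^q)_{i,l}$. When the determinant is expanded, a term vanishes unless its $N$ pairs $(\nu,q)$ are distinct. For distinct pairs,
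\[
\sum(\nu+wq)\ge N\rho T-\sum_{\nu,q\ge0}(\rho T-\nu-wq)_+=\Bigl(\frac{2\rho}3+o(1)\Bigr)NT,
\]
because the last sum is asymptotic to $(\rho T)^3/(6w)$ and $N\sim(\rho T)^2/(2w)$. We subtract the sum of $t+wm$ over the rows, and find that we may take
\[
\frac I{NT}=\frac{2\rho-(1+\rho^2)\sigma}3+o(1).
\]

\emph{Conclusion.} Since $\log2n=(\rho^2-1)\log E$, Lemmas \ref{LS} and \ref{deg} give
\[
\frac23\rho(1-\rho\sigma)\log E\le\gamma\Bigl(\delta A+\frac{\rho^2}{2\delta}\cdot\frac hw\Bigr)+o(1).
\]
By \eqref{Phi}, the left side is at least $2\gamma\delta A$. Therefore $h/w\ge2\delta^2A/\rho^2-o(1)$, which is \eqref{goal}.

\subsection*{Proof of (i) and (ii)}

For (i), put $S_0=9\rho^2/4$ and $S=\lceil S_0\rceil$, and take equal weights. Then $\gamma=(S^2-1)/(6S)$ and $\sigma=S^{-1/2}$, so $\rho\sigma\le2/3$. Writing $S=S_0u^2$ with $u\ge1$, we have
\[
S^2-\tfrac{27}4\rho^2\bigl(S-\rho\sqrt S\bigr)=S_0^2\,u(u+2)(u-1)^2\le(S-S_0)^2\le1 .
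\]
Hence $\gamma/(1-\rho\sigma)\le9\rho^2/8$. As $729/128<5.7$ and $S\le13\rho^2/4$, condition \eqref{Phi} holds with $\Phi=5.7\rho^4$. This proves (i).

For (ii), put $\Phi=2+4\lambda_0^{1/3}+54\lambda_0$. The inequality $5.7(1+\lambda_0)^2\le\Phi$ holds at $\lambda_0=0.054$ and at $\lambda_0=6$. Its left side is convex and its right side is concave, so it holds in between, and there (ii) follows from (i).

It remains to treat $\lambda_0=2y^3$ with $0<y\le0.3$. We take the three weights $y^2,\ 1-2y^2,\ y^2$. Then $\gamma=2y^2(1-y^2)$ and
\[
\rho\sigma\le\sigma+y^3\le(1-2y^2)(1-y^2)+3y^3=1-3y^2\bigl(1-y-\tfrac23y^2\bigr)<1 .
\]
The first term in \eqref{Phi} is thus at most
\[
2\Bigl(\frac{1-y^2}{1-y-2y^2/3}\Bigr)^2\le2(1+y+1.36y^2)^2\le2+4y+10y^2\le2+5y+108y^3\le\Phi .
\]
Clearly $\Phi\ge2\rho^2$. Finally, $\sigma^2\ge(1-2y^2)^3\ge1-1.8y$, so $\Phi\sigma^2\ge(2+5y)(1-1.8y)\ge1.6>5\rho^2/4$. Thus \eqref{Phi} holds, and (ii) is proved.

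\subsection*{The second determinant and the proof of (iii)}

Now $\mu=54A(\log E)(\log2n)/B^3$ and $\log2n>6B>0$.

\emph{Construction.} Put
\[
S_0=\frac{9\log2n}{2B},\qquad S=\lceil S_0\rceil\ge28,\qquad\delta=\frac B{3A}<\frac13 .
\]
Take
\[
\omega=\lfloor3w/S\rfloor,\qquad L_0=\lfloor ST/24\rfloor,\qquad L_1=\lfloor\delta T\rfloor,
\]
and let $L_2$ be the largest integer with $6\omega L_0L_1L_2<ST^3$. Then $L_2\sim4T/(\omega\delta)$, so again $L_2\to\infty$ and $L_2=o(T)$.

After division by $T$, the three terms on the right of \eqref{hyp} tend to $7S/192$, $n\delta(1-3\delta)$ and $4/\delta$. The first and the third exceed $1$. For the second, note that $n>\mu>324A/B$, so $n\delta>108$ and $n>324$. This settles the case $\delta\le1/6$. If $\delta>1/6$, we use
\[
1-3\delta\ge1-\frac B{\log E}=\frac1{2B+1}>\frac1{1+\frac13\log2n}>\frac6n .
\]
Thus \eqref{hyp} holds for large $h$.

Put $R=nL_1+L_2+1$ and $K=\lceil S/12\rceil$. For $k\ge0$, define a polynomial of degree $k$ by
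\[
\phi_k(Z)=\Pi_{K,S}(Z)^{\lfloor k/K\rfloor}\,Z^{\,k-K\lfloor k/K\rfloor}.
\]
Consider the matrix with entries
\[
\frac{d_K^{\,\tau}}{\tau!}\,\phi_k^{(\tau)}(j)\;\Pi_{t,R}(ni+l)\binom lm X^{ij}Y^{lj},
\]
which lie in $\Z[X,Y]$ by Lemma \ref{binom}. Its columns are indexed by $0\le k\le L_0$, $0\le i\le L_1$, $0\le l\le L_2$. Its rows are indexed by the quadruples $(j,\tau,t,m)$ of non-negative integers with $j<S$ and $\tau+t+\omega m<T+L_2$.

By Lemma \ref{zero}\,(b), the columns are linearly independent at $(\alpha,\beta)$. So there is a minor $\Delta(X,Y)$, with $\Delta(\alpha,\beta)\ne0$, of size
\[
N=(L_0+1)(L_1+1)(L_2+1)\sim\frac{ST^3}{6\omega}\sim\frac{S^2T^3}{18w}.
\]
The total number of rows is also asymptotic to $ST^3/(6\omega)$, so means over any $N$ row indices are given by integrals over a tetrahedron. Up to $o(T)$, each of $\tau$, $t$ and $\omega m$ has mean $T/4$, and $t\log(T/t)$ has mean $13T/48$. The mean of $k$ over the columns is $ST/48+O(1)$.

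\emph{Coefficients.} Lemma \ref{binom} gives $|\phi_k^{(\tau)}(j)|/\tau!\le S^K(\e(S+2)/(2K))^k$. Hence
\[
\frac H{NT}\le\frac S{48}\log\frac{\e(S+2)}{2K}+\frac{1.04K}4+\frac14\log\frac{\e^{25/12}n\delta}2+o(1).
\]
The number $u=12K/S$ lies in $[1,1.4]$, and the first two terms add up to
\[
\frac S{48}\Bigl(\log(6\e)+\log\Bigl(1+\frac2S\Bigr)+1.04u-\log u\Bigr)\le\frac S{48}(2.80+0.07+1.12)<\frac S{12}.
\]
Since $\e^{25/12}\delta/2<2$, we obtain
\begin{equation}\label{H3}
\frac H{NT}\le\frac S{12}+\frac{\log2n}4+o(1).
\end{equation}

\emph{Order of vanishing.} Substitute $X=\e^{z_1}$ and $Y=\e^{z_1/n+z_2}$, and attach to the column $(k,i,l)$ the function $g(Z)=\phi_k(Z)\,\e^{\theta z_1Z}$. We have
\[
\phi_k^{(\tau)}(j)\,\e^{j\theta z_1}=\sum_{\tau'=0}^\tau\binom\tau{\tau'}(-\theta z_1)^{\tau-\tau'}g^{(\tau')}(j).
\]
The condition on the row indices involves $\tau$ and $t$ only through $\tau+t$. So each row is a $\Q[z_1]$-linear combination of the vectors
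\[
\br_{j,\tau,t,m}=\bigl(g^{(\tau)}(j)\,\theta^tl^m\e^{jlz_2}\bigr)_{k,i,l},
\]
where $(j,\tau,t,m)$ runs through the row indices. As before, it suffices to treat a determinant formed from $N$ distinct such vectors.

Since $\deg\phi_k\le L_0$, we can write
\[
g(Z)=\sum_{\nu\ge0}z_1^{(\nu-L_0)_+}g_\nu Z^\nu,
\]
where $g_\nu\in\Q[z_1]$ depends on the column. Thus $z_2^m\br_{j,\tau,t,m}$ is a series in the vectors
\[
z_1^{(\nu-L_0)_+}z_2^q\,\bigl(g_\nu\theta^tl^q\bigr)_{k,i,l}\qquad(\nu,q\ge0),
\]
with rational coefficients, convergent in $\Q[[z_1,z_2]]$. When the determinant is expanded, a term vanishes unless its $N$ triples $(t,\nu,q)$ are distinct. Put $\ell_t=S(T-t)_+/2$. For distinct triples,
\[
\sum_{\rm rows}\bigl((\nu-L_0)_++wq\bigr)\ge\sum_{\rm rows}\ell_t-\sum_{t,\nu,q\ge0}\bigl(\ell_t-(\nu-L_0)_+-wq\bigr)_+ .
\]
The first sum on the right is asymptotic to $\frac38NST$. The second is asymptotic to
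\[
\frac1w\int_0^T\Bigl(\frac{L_0\ell_t^2}2+\frac{\ell_t^3}6\Bigr)dt\sim\frac{S^3T^4}w\Bigl(\frac1{576}+\frac1{192}\Bigr)\sim\frac18NST .
\]
We must still subtract $\sum_{\rm rows}wm\sim\frac1{12}NST$. As $\frac38-\frac18-\frac1{12}=\frac16$, we may take
\begin{equation}\label{I3}
\frac I{NT}=\frac S6+o(1).
\end{equation}

\emph{Conclusion.} Each $j$ occurs in a proportion $1/S+o(1)$ of the rows. We insert \eqref{H3}, \eqref{I3} and Lemma \ref{deg} in Lemma \ref{LS}, and use $\log2n=2BS_0/9$. This gives
\[
\frac B6\Bigl(S-\frac{S_0}3\Bigr)\le\frac{S^2-1}{6S}\Bigl(\frac B3+\frac{4SA}B\cdot\frac hw\Bigr)+o(1),
\]
that is,
\[
\frac hw\ge\frac{B^2}{12A}\cdot\frac{2S^2-SS_0+1}{S(S^2-1)}-o(1).
\]
The last fraction is at least $1/S_0$, because $S(S-S_0)^2\le S+S_0$. Since $B^2/(12AS_0)=(\log E)/\mu$, we have proved \eqref{goal}. The proof of Theorem \ref{tool} is complete.\qed

\end{document}
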